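\documentclass[12pt]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dt}{\widetilde{D}}
\newcommand{\Up}{\Upsilon}
\newcommand{\ua}{\uparrow}
\newcommand{\da}{\downarrow}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{result}{Result}

\begin{document}

\title{Majorana neutrinos in the spin${}_c$ geometry of the Standard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the undoubled spin${}_c$ geometry of the Standard Model to Majorana neutrinos and find all its Dirac operators, for any number of generations and of right-handed neutrinos. Of all Lorentz-invariant mass terms, the spin${}_c$ condition keeps only the color-preserving Yukawa couplings and the seesaw term. It allows a massless neutrino, and in the minimal seesaw it follows from measured data. CP violation, with Majorana phases included, is equivalent to the absence of a real structure precisely when the number of generations is odd or at most six.
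\end{abstract}

\maketitle

\section{Introduction}

The Standard Model describes the strong and electroweak interactions with great accuracy, but it leaves open the origin of neutrino masses. The seesaw mechanism explains them with right-handed neutrinos that carry a Majorana mass, and two such neutrinos are enough \cite{FGY}. A geometric theory of particle interactions should have room for this term and should explain why other terms are absent.

Noncommutative geometry accommodates the seesaw in a product of spacetime with a finite spectral triple \cite{Ba07,CCM07}. The Hilbert space of the product contains redundant fermions, and the order-one condition also admits couplings that break color \cite{PSS99,Ba07}. The second-order condition \cite{FB14} and the Hodge condition \cite{DDS18} reduce this freedom without removing it. The Hodge condition was solved for one generation in \cite{DDS18}. For several generations D\k{a}browski and Sitarz \cite{DS19} found sufficient conditions and left the exact ones undetermined.

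Bochniak and Sitarz \cite{BS20} proposed a Lorentzian model with one Weyl spinor for each physical fermion. It preserves color, satisfies a spin${}_c$ condition, and relates CP violation to the failure of reality of the mass matrices. Its spectral action was computed in \cite{BSZ21}. However, the model has only Dirac neutrinos, and its spin${}_c$ property was obtained from the sufficient conditions of \cite{DS19}, which require all neutrinos to be massive. Reality was tested in a fixed basis. The treatments of Majorana masses in \cite{Ba07,CCM07,vdD16} all start from a doubled space.

Here we remove these restrictions. We allow $g\geq1$ generations, $r\geq1$ right-handed neutrinos and every Lorentz-invariant mass term, with no doubling. The model of \cite{BS20} is the case of $r=g$ and no Majorana mass. We give necessary and sufficient conditions for the spin${}_c$ property, which single out the seesaw term (Result~\ref{r1}), and verify them in a model with a massless neutrino (Result~\ref{r2}). We then find their exact relation to the Hodge condition, which also settles the question left in \cite{DS19} (Result~\ref{r3}). Finally, we determine in a basis-independent way when CP violation is the same as the failure of reality (Result~\ref{r4}).

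\section{Dirac operator with Majorana terms}

Let $F=F_R\oplus F_L$ be a finite-dimensional Hilbert space with a fixed orthonormal basis adapted to the splitting. We denote the two projections by $P_R,P_L$ and the chirality by $\Gamma=P_R-P_L$. A bar, or $cc$, means entrywise complex conjugation. Fermions are smooth maps $\psi$ from the Minkowski space $M$ to $F\otimes\CC^2$, so each basis vector of $F$ carries exactly one Weyl spinor. As in \cite{BS20} we use the Krein shift $\gamma^0\, i\gamma^\mu\partial_\mu$ of the Dirac operator,
\begin{equation}
\Dt_0=i\partial_0+i\,\Gamma\otimes\sigma^k\partial_k .
\end{equation}

Right-handed spinors transform with $\Lambda\in SL(2,\CC)$ and left-handed ones with $(\Lambda^\dagger)^{-1}$. Up to scale, an invariant sesquilinear form pairs opposite chiralities through $1_2$, and an invariant bilinear form pairs equal chiralities through $\epsilon=i\sigma^2$. Since $\epsilon$ is antisymmetric and the fields anticommute, only a symmetric flavor matrix contributes in the second case. The general action with constant Lorentz-invariant mass terms is therefore
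\begin{equation}
\int_M \psi^\dagger(\Dt_0+Y\otimes1)\psi+\tfrac12\left(\psi^\dagger(N\otimes\epsilon)\bar\psi+\mathrm{h.c.}\right),
\end{equation}
where
\begin{equation}\label{YN}
Y=Y^\dagger,\qquad Y\Gamma=-\Gamma Y,\qquad N=N^T,\qquad N\Gamma=\Gamma N .
\end{equation}
Its field equation is $\Dt\psi=0$, with
\begin{equation}\label{D}
\Dt=\Dt_0+Y\otimes 1+K\otimes\kappa,\qquad K=N\circ cc,\qquad \kappa=\epsilon\circ cc .
\end{equation}
The last term is antilinear. We keep the space of fields unchanged and accept a Dirac operator that is linear only over $\RR$. At this stage $Y$ and $N$ may couple any fermions, including leptons to quarks.

\section{Real-linear spectral triples}

Let $\pi_L,\pi_R$ be commuting $*$-representations of a real algebra $\Aa$ by complex-linear operators on a space $H$. They define a bimodule, $a\cdot\psi\cdot b=\pi_L(a)\pi_R(b^*)\psi$. An antilinear operator on $H$ is a linear map from $H$ to the conjugate bimodule $\overline{H}$, on which the left action is
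$$a\cdot\bar\psi=\overline{\psi\cdot a^*}=\overline{\pi_R(a)\psi}.$$
Hence, if $\Dt=D_++D_-$ is the splitting into the linear and the antilinear part, the commutator of $\Dt$ with the left action is
\begin{equation}\label{da}
da=[D_+,\pi_L(a)]+D_-\pi_L(a)-\pi_R(a)D_- .
\end{equation}
This rule is the undoubled form of the way Majorana terms enter in \cite{Ba07,CCM07}, as Section~\ref{hodge} will make explicit.

The Clifford algebra $Cl$ is the real algebra generated by all $\pi_L(a)$ and $da$. We say that the \emph{spin${}_c$ condition} holds if
\begin{equation}\label{spinc}
Cl'=\pi_R(\Aa),
\end{equation}
with the commutant taken among all real-linear operators on $H$. It includes the order-one condition $[da,\pi_R(b)]=0$. In our model $Cl$ will contain $i$, so for $D_-=0$ we recover the definition of \cite{BS20}, which builds on \cite{Pl86,DD16}.

A finite, complex-linear spectral triple with real structure $\hat J$ satisfies the \emph{Hodge condition} \cite{DDS18} if the complex algebra $\widehat{Cl}$, generated by the representation and its commutators with the Dirac operator, obeys $\widehat{Cl}{}'=\hat J\,\widehat{Cl}\,\hat J^{-1}$.

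\section{Fermions and the admissible Dirac operators}

We take $\Aa=C^\infty(M,\Aa_F)$, with $\Aa_F=\CC\oplus\HH\oplus M_3(\CC)$, and
\begin{equation}
F=F_l\oplus(F_q\otimes\CC^3),\qquad F_s=R_{s\ua}\oplus R_{s\da}\oplus(\CC^2\otimes\CC^g),\qquad s=l,q .
\end{equation}
Here $R_{l\ua}=\CC^r$ contains the right-handed neutrinos, and $R_{l\da},R_{q\ua},R_{q\da}$ are copies of $\CC^g$ containing $e_R,u_R,d_R$. The last summand of $F_s$ contains the left-handed doublets. There are $15g+r$ Weyl spinors in total. For $a=(\lambda,h,m)$ we set
\begin{equation}
\pi_L(a)=\lambda\oplus\bar\lambda\oplus(h\otimes1)\ \hbox{ on each }F_s,\qquad
\pi_R(a)=\bar\lambda\oplus(1\otimes\bar m)\ \hbox{ on }F .
\end{equation}
This is the convention of \cite{BSZ21}, in which $\pi_L(u)\pi_R(u)$, for unimodular $u$, gives the physical hypercharges. Note that $\Gamma=\pi_L(1,-1,1)$, $P_L=\pi_L(0,1,0)$ and $i\in\pi_R(\Aa_F)$. We write $P_l,P_q$ for the projections on leptons and quarks, $P_\ua,P_\da$ for those on right-handed fermions of up and down type, and $P_\nu=P_lP_\ua$.

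\subsection{The spin${}_c$ condition}

For the operator (\ref{D}) the rule (\ref{da}) gives
\begin{equation}
da=i\pi_L(\partial_0a)\otimes1+i\Gamma\pi_L(\partial_ka)\otimes\sigma^k+[Y,\pi_L(a)]\otimes1+\delta(a)\otimes\kappa,
\end{equation}
where $\delta(a)=K\pi_L(a)-\pi_R(a)K$. For the coordinate functions we get $dx^0=i$ and $dx^k=i\Gamma\otimes\sigma^k$. Thus $Cl$ contains $i$ and $1\otimes\sigma^k$, and it contains the linear and antilinear parts of each $da$ separately. It also contains $Y=\frac12\Gamma[\Gamma,Y]$. So $Cl$ is generated by $i$, $1\otimes\sigma^k$, $\pi_L(\Aa)$, $Y\otimes1$ and the operators $\delta(a)\otimes\kappa$.

An operator that commutes with all real functions acts pointwise. If it also commutes with $i$ and the Pauli matrices, it has the form $T(x)\otimes 1$ with $T(x)\in\mathrm{End}_\CC(F)$. Moreover, (\ref{spinc}) puts $i$ in $Cl'$, so it forces the antilinear generators to vanish. Let $\Cc\subset\mathrm{End}_\CC(F)$ be the complex $*$-algebra generated by $\pi_L(\Aa_F)$ and $Y$. We have shown that the spin${}_c$ condition is equivalent to
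\begin{equation}\label{finite}
\delta(a)=0\ \hbox{ for all }a\in\Aa_F,\qquad\hbox{and}\qquad \Cc'=\pi_R(\Aa_F).
\end{equation}

We begin with the first equation. The choices $a=(0,1,0)$ and $a=(0,0,1)$ give $KP_L=0$ and $P_qK=0$. The choice $a=(i,0,0)$ then gives $K(P_\ua-P_\da)=K$, that is, $KP_\da=0$. Hence $N=P_lNP_\ua$. Since $N$ is symmetric, also $N=P_\ua NP_l$, and therefore
\begin{equation}\label{N}
N=P_\nu NP_\nu .
\end{equation}
Conversely, (\ref{N}) implies $K\pi_L(a)=\bar\lambda K=\pi_R(a)K$. The solutions are thus exactly the Majorana masses of right-handed neutrinos. The use of the conjugate bimodule in (\ref{da}) is essential here. With ordinary commutators such a term would give $[[K,\pi_L(a)],\pi_R(b)]=(\bar\lambda_a-\lambda_a)(\lambda_b-\bar\lambda_b)K$ and would be excluded.

The second equation in (\ref{finite}) requires $Y$ to commute with $\pi_R(\Aa_F)$, so that
\begin{equation}\label{Y}
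Y=Y_l\oplus(Y_q\otimes1_3).
\end{equation}
By (\ref{YN}), each $Y_s$ consists of two maps $M_{s\alpha}:\CC^2\otimes\CC^g\to R_{s\alpha}$, $\alpha=\ua,\da$, and their adjoints. Now $F_l$ and $F_q$ are $\Cc$-modules, and by Schur's lemma $\Cc'=\CC\oplus M_3(\CC)$ if and only if they are irreducible and inequivalent.

To make this explicit, note that a linear map $F_s\to F_t$ commuting with $\pi_L(\Aa_F)$ has the form $X_\ua\oplus X_\da\oplus\hat X$, with $\hat X=1\otimes X$ and $X\in M_g(\CC)$. It intertwines $Y_s$ with $Y_t$ when
\begin{equation}\label{int}
X_\alpha M_{s\alpha}=M_{t\alpha}\hat X,\qquad \hat XM_{s\alpha}^\dagger=M_{t\alpha}^\dagger X_\alpha,\qquad\alpha=\ua,\da .
\end{equation}
If some $M_{s\alpha}$ is not onto, the projection on the orthogonal complement of its range is a nonzero solution with $t=s$ and $X=0$, so $F_s$ is reducible.

Suppose then that all these maps are onto, and put $G_{s\alpha}=M_{s\alpha}^\dagger M_{s\alpha}$. Equations (\ref{int}) determine $X_\alpha$ from $X$ and imply
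\begin{equation}\label{intG}
\hat XG_{s\alpha}=G_{t\alpha}\hat X,\qquad\alpha=\ua,\da .
\end{equation}
Conversely, if (\ref{intG}) holds, $\hat X$ maps $\ker M_{s\alpha}=\ker G_{s\alpha}$ into $\ker M_{t\alpha}$, so the first equation in (\ref{int}) defines $X_\alpha$. The second one follows from surjectivity, because
$$(M_{t\alpha}^\dagger X_\alpha-\hat XM_{s\alpha}^\dagger)M_{s\alpha}=G_{t\alpha}\hat X-\hat XG_{s\alpha}=0 .$$

Let $G_s$ be the ordered family of the eight $g\times g$ blocks of $G_{s\ua}$ and $G_{s\da}$. It is closed under adjoints, and by (\ref{intG}) the module maps $F_s\to F_t$ correspond bijectively to the intertwiners of $G_s$ with $G_t$. A nonzero intertwiner of two irreducible families of this kind is a multiple of a unitary. This completes the classification.

\begin{result}\label{r1}
The operator (\ref{D}) satisfies the spin${}_c$ condition if and only if $N$ has the form (\ref{N}), $Y$ has the color-preserving form (\ref{Y}), and
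\begin{itemize}
\item[(i)] the four maps $M_{s\alpha}$ are onto;
\item[(ii)] each of the families $G_l$ and $G_q$ generates $M_g(\CC)$ as a unital algebra;
\item[(iii)] no unitary $X$ satisfies $XG_lX^\dagger=G_q$.
\end{itemize}
The symmetric $r\times r$ Majorana matrix is arbitrary.
\end{result}

For $g=r=1$, conditions (i)--(iii) reduce to those obtained for the Hodge property in \cite{DDS18}. For $r=g$ and block-diagonal normal mass matrices, (i) and (ii) are the partial conditions of \cite{DS19}. Condition (iii) replaces the assumption made there that lepton and quark masses are different. They may even all coincide, provided the mixing distinguishes the two sectors.

\subsection{Three generations and the minimal seesaw}

The physical vacuum conserves electric charge, which means
\begin{equation}\label{charge}
M_{l\ua}=(\Up_\nu,0),\quad M_{l\da}=(0,\Up_e),\quad M_{q\ua}=(\Up_u,0),\quad M_{q\da}=(0,\Up_d).
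\end{equation}
The families $G_l,G_q$ then reduce to the pairs $(H_\nu,H_e)$ and $(H_u,H_d)$, where $H_x=\Up_x^\dagger\Up_x$. Condition (i) says that all charged fermions are massive and that $\Up_\nu$ has rank $r$. In particular, the spin${}_c$ condition forces $r\leq g$.

In terms of the right-handed fields $(\epsilon\bar\nu_L,\nu_R)$, the neutrino mass matrix is, up to a sign convention,
$$\begin{pmatrix}0&\Up_\nu^T\\ \Up_\nu&N\end{pmatrix}.$$
Since $\Up_\nu^T$ is injective, its kernel is $\ker\Up_\nu\oplus0$. A spin${}_c$ geometry therefore has exactly $g-r$ massless neutrinos at tree level, for every $N$.

Let now $g=3$. A pair of Hermitian matrices then fails to generate $M_3(\CC)$ exactly when it has a common eigenvector. This always happens if both matrices have a repeated eigenvalue, as two planes in $\CC^3$ intersect. Otherwise one of them, say $A$, has distinct eigenvalues $a_1,a_2,a_3$. In its eigenbasis, (ii) holds if and only if at most one of the entries $B_{12},B_{23},B_{31}$ of the other matrix vanishes. A sufficient condition is that Jarlskog's determinant \cite{Ja85},
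\begin{equation}\label{jarl}
\det[A,B]=2i(a_1-a_2)(a_2-a_3)(a_3-a_1)\,\mathrm{Im}(B_{12}B_{23}B_{31}),
\end{equation}
is nonzero. This is the case for the quarks \cite{PDG}. Condition (iii) holds because $H_e$ and $H_d$ have different spectra.

Only the neutrino couplings remain. For $r=3$ the spin${}_c$ condition is equivalent to $\det\Up_\nu\neq0$ together with the requirement that at least two of the entries $(H_\nu)_{e\mu},(H_\nu)_{e\tau},(H_\nu)_{\mu\tau}$ are nonzero. It thus excludes seesaw models in which all lepton mixing comes from $N$.

For $r=2$ nothing needs to be assumed. Oscillations show that at most one neutrino is massless, so $\Up_\nu$ has rank two. Let $v$ span its kernel. As the charged lepton masses are distinct, a common eigenvector of $H_e$ and $H_\nu$ would be a flavor basis vector. Being an eigenvector of $H_\nu$, it would be parallel or orthogonal to $v$. In both cases some component of $v$ would vanish.

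Up to complex conjugation, $v$ is the first column of the PMNS matrix $U$ for the normal ordering and the third column for the inverted one. The measured angles \cite{Cap} lie well inside the ranges
$$0.2<s_{12}^2<0.4,\qquad 0.3<s_{23}^2<0.7,\qquad 0.01<s_{13}^2<0.03 .$$
In the standard parametrization, the entries $U_{e1}=c_{12}c_{13}$ and those of the third column are then nonzero. For any value of the Dirac phase,
$$|U_{\mu1}|,\ |U_{\tau1}|\ \geq\ \sqrt{0.2\cdot0.3}-\sqrt{0.8\cdot0.7\cdot0.03}>0.1 .$$
So no common eigenvector exists.

\begin{result}\label{r2}
Every model of the form (\ref{N}), (\ref{Y}), (\ref{charge}) with $g=3$ and $r=2$ that reproduces the measured masses and mixings at tree level satisfies the spin${}_c$ condition. This holds for all values of the unmeasured parameters, and the model has exactly one massless neutrino.
\end{result}

The exclusion of a massless neutrino in \cite{DS19,BS20} is thus a consequence of choosing $r=g$. Models with fewer right-handed neutrinos were considered earlier in noncommutative geometry because of Poincar\'e duality \cite{Sch00}.

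\subsection{Equivalence with the Hodge condition}\label{hodge}

We return to arbitrary $Y$ and $N$ obeying only (\ref{YN}). Following the doubling procedure of \cite{BS20}, now with the term $N$ included, we define on $F\oplus F$
\begin{equation}
\hat\pi=\pi_L\oplus\overline{\pi_R},\qquad \hat J(\psi,\phi)=(\bar\phi,\bar\psi),\qquad
\hat D=\begin{pmatrix}Y&N\\ \bar N&\bar Y\end{pmatrix}.
\end{equation}
With the grading $\Gamma\oplus(-\Gamma)$, these are the finite data of KO-dimension $6$ used in \cite{Ba07,CCM07}. Every odd selfadjoint operator that commutes with $\hat J$ is of the form $\hat D$. We have $\hat J(T_1\oplus T_2)\hat J^{-1}=\bar T_2\oplus\bar T_1$ and
\begin{equation}\label{comm}
[\hat D,\hat\pi(a)]=\begin{pmatrix}[Y,\pi_L(a)]&W(a)\\ -W(a^*)^\dagger&[\bar Y,\overline{\pi_R(a)}]\end{pmatrix},\qquad W(a)=N\overline{\pi_R(a)}-\pi_L(a)N .
\end{equation}
The lower left block equals $\bar N\pi_L(a)-\overline{\pi_R(a)}\bar N$, which is the complex conjugate of the matrix of $\delta(a)$. So $W=0$ if and only if $\delta=0$.

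Assume the spin${}_c$ condition. Then (\ref{comm}) reduces to $[Y,\pi_L(a)]\oplus0$, and
$$\Cc=\pi_R(\Aa_F)'\cong\mathrm{End}(F_l)\oplus\mathrm{End}(F_q).$$
The ideal of $\Cc$ generated by the commutators $[Y,\pi_L(a)]$ contains $Y$. Both components of $Y$ are nonzero by (i), so this ideal is all of $\Cc$. Hence $\widehat{Cl}$ contains $\Cc\oplus0$ and equals $\Cc\oplus\overline{\pi_R(\Aa_F)}$. Its commutant is $\pi_R(\Aa_F)\oplus\bar\Cc=\hat J\,\widehat{Cl}\,\hat J^{-1}$, which is the Hodge condition. Furthermore, (i) shows that no right-handed fermion decouples from the left-handed ones, in the sense that
\begin{equation}\label{span}
\pi_L(\Aa_F)\,YF_L\ \hbox{ spans }\ F_R .
\end{equation}

Conversely, assume the Hodge condition and (\ref{span}). We use the commutation of $\widehat{Cl}$ with its $\hat J$-conjugate, as was done for one generation in \cite{FB14,DDS18}. Let $p=(0,1,0)$. The commutator $[\hat D,\hat\pi(p)]$ must commute with $\hat J\hat\pi(p)\hat J^{-1}=0\oplus P_L$, which gives $P_LNP_L=0$. Since $N$ commutes with $\Gamma$, we get $NP_L=P_LN=0$. Consequently $W(a)P_L=0$ for all $a$, and
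$$[\hat D,\hat\pi(p)]=[Y,P_L]\oplus0=-Y\Gamma\oplus0 .$$
It follows that $\widehat{Cl}$ contains $Y\oplus0$ and all the operators $\pi_L(b)YP_L\oplus0$. The $\hat J$-conjugates of the latter commute with (\ref{comm}), and the upper right block of this relation reads
$$W(a)\,\overline{\pi_L(b)YP_L}=0 .$$
By (\ref{span}), $W(a)$ vanishes on $F_R$ as well, so $W=0$ and $\delta=0$. This is the only place where (\ref{span}) is used.

Next, $Y\oplus0$ commutes with $\hat J\hat\pi(a)\hat J^{-1}$, so $[Y,\pi_R(a)]=0$. Thus $\pi_R(\Aa_F)\subset\Cc'$ and, by (\ref{comm}), $\widehat{Cl}\subset\Cc\oplus\overline{\pi_R(\Aa_F)}$. Therefore
$$\Cc'\oplus0\ \subset\ \widehat{Cl}{}'=\hat J\,\widehat{Cl}\,\hat J^{-1}\ \subset\ \pi_R(\Aa_F)\oplus\bar\Cc ,$$
which gives $\Cc'=\pi_R(\Aa_F)$ and proves (\ref{finite}).

\begin{result}\label{r3}
The operator (\ref{D}) satisfies the spin${}_c$ condition if and only if its double satisfies the Hodge condition and (\ref{span}) holds. If $N$ has the form (\ref{N}), the spin${}_c$ and Hodge conditions are equivalent.
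\end{result}

Conditions (i)--(iii) are thus the necessary and sufficient conditions for the Hodge property that were left undetermined in \cite{DS19}. The result also locates the unphysical Hodge geometries, such as those found in \cite{DDS18}. For any number of generations, a Hodge operator with leptoquark terms must leave some right-handed fermion without a Yukawa coupling.

\subsection{Real structures and CP-violation}

We now assume (\ref{charge}). Entrywise conjugation $a\mapsto\bar a$ is an automorphism of $\Aa_F$. We call an antiunitary operator $J$ on $F$ a \emph{CP operator} if
\begin{equation}\label{CP}
J\pi_{L,R}(a)J^{-1}=\pi_{L,R}(\bar a),\qquad JY=YJ,\qquad JK=KJ .
\end{equation}
The first relation says that $J$ is $cc$ followed by a unitary change of flavor bases. To interpret the other two, let $\Theta$ be $i\Gamma J\otimes\kappa$ composed with the space reflection, which is the general CP transformation of the fields. Since $\kappa\sigma^k\kappa^{-1}=-\sigma^k$,
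$$\Theta\Dt\Theta^{-1}=-\Dt_0-JYJ^{-1}\otimes1-JKJ^{-1}\otimes\kappa .$$
So (\ref{CP}) says that $\Theta$ anticommutes with $\Dt$ and is a symmetry of the field equation.

A \emph{real structure} is a CP operator with $J^2=1$. Such an operator fixes an orthonormal basis in every flavor space. It therefore exists exactly when all $\Up_x$ and $N$ can be made real simultaneously. This is the reality condition of \cite{BS20}, freed from the choice of basis. We ask when a CP operator exists and whether it has to be a real structure. Until Result~\ref{r4} we assume the spin${}_c$ condition.

In each sector, a CP operator restricts to an antiunitary $j$ on the left-handed flavor space $\CC^g$. It commutes with the pair $(A,B)$ equal to $(H_\nu,H_e)$ or $(H_u,H_d)$. For leptons it also commutes with
$$k=\Up_\nu^\dagger K\Up_\nu=S\circ cc,\qquad S=\Up_\nu^\dagger N\bar\Up_\nu .$$
Conversely, let $j$ have these properties. Then $\|\Up_xjv\|=\|\Up_xv\|$ and $\Up_x$ is onto, so $j_x\Up_x=\Up_xj$ defines an antiunitary $j_x$ on the right-handed flavor space. Taking adjoints gives $\Up_x^\dagger j_x=j\Up_x^\dagger$. Hence $jkj^{-1}=\Up_\nu^\dagger j_\nu Kj_\nu^{-1}\Up_\nu$, and $j_\nu$ commutes with $K$. The operators $j$ and $j_x$ of the two sectors thus assemble into a CP operator.

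By (ii), $j$ is unique up to a phase, which for leptons with $N\neq0$ can only be a sign. Also $j^2$ is a scalar that commutes with $j$, so $j^2=\pm1$, and $j_x^2$ has the same sign.

\emph{Existence.} A linear operator that commutes with an antiunitary has a real trace. If a CP operator exists, then in particular
\begin{equation}\label{traces}
\begin{aligned}
&\tr w\in\RR&&\hbox{for words $w$ in $A,B$ of length $<2g^2$, in both sectors,}\\
&\tr(wS\bar w'\bar S)\in\RR&&\hbox{for words $w,w'$ in $H_\nu,H_e$ of length $<g^2$,}
\end{aligned}
\end{equation}
where we used $kw'k=S\bar w'\bar S$. Necessary conditions of this type are standard, and sufficient sets have been worked out for small numbers of generations \cite{BBG86,AAZ96,YZ20}. We show that under the spin${}_c$ condition the set (\ref{traces}) is sufficient for all $g$ and $r$.

The span of the words of length at most $n$ grows strictly with $n$ until it fills $M_g(\CC)$. So there is a basis $w_1=1,w_2,\dots,w_{g^2}$ of words of length $<g^2$. By (\ref{traces}), the Gram matrix $\tr(w_m^\dagger w_n)$ is real, and so are $\tr(w_m^\dagger Aw_n)$ and $\tr(w_m^\dagger Bw_n)$. Hence $Aw_n$ and $Bw_n$ have real coefficients in this basis. The real span $\Bb$ of the basis is therefore the real $*$-algebra generated by $A$ and $B$. The trace is real on $\Bb$, and $M_g(\CC)=\Bb\oplus i\Bb$.

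Conjugation with respect to this decomposition is an antilinear $*$-automorphism of $M_g(\CC)$. Since all linear $*$-automorphisms are inner, it is implemented by an antiunitary $j$, which commutes with $A$ and $B$. This settles the quark sector.

For leptons write $k=(X_1+iX_2)j$ with $X_1,X_2\in\Bb$. For $w,w'\in\Bb$ we have
$$\mathrm{Im}\,\tr(wkw'k)=\pm\left(\tr(wX_2w'X_1)-\tr(wX_1w'X_2)\right).$$
The bracket is complex-bilinear in $w,w'$ and vanishes on a basis by (\ref{traces}), so it vanishes identically. Evaluating it on matrix units gives $X_1\otimes X_2=X_2\otimes X_1$. Thus $X_1$ and $X_2$ are linearly dependent, and since both lie in $\Bb$ they are dependent over $\RR$. It follows that $k=X_0\,e^{i\theta}j$ with $X_0\in\Bb$. Then $e^{i\theta}j$ commutes with $A$, $B$ and $k$, as required.

\emph{The sign.} Suppose that $j^2=-1$. Then $g=2d$, the operators commuting with $j$ form the algebra $M_d(\HH)$, and $A,B$ are quaternionic Hermitian matrices. We can make $A$ real and diagonal by a quaternionic unitary. A further conjugation by a diagonal matrix of unit quaternions makes the first row of $B$ real.

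If $d\leq3$, at most one entry of $B$ above the diagonal is now non-real, so some imaginary unit quaternion $u$ commutes with all entries. The operator $u1_d$ commutes with $A$ and $B$. It is not a complex scalar, because it commutes with $j$ and has square $-1$. This contradicts (ii). Hence $j^2=-1$ requires an even $g\geq8$.

For $d\geq4$ the negative sign does occur. Take $A=\mathrm{diag}(1,\dots,d)$ and the Hermitian $B\in M_d(\HH)$ whose nonzero entries above the diagonal are
$$B_{1n}=1\quad(2\leq n\leq d),\qquad B_{23}=\mathbf{i},\qquad B_{24}=\mathbf{j},$$
with a real diagonal large enough to make $B$ positive definite. A quaternionic matrix that commutes with $A$ is diagonal. If it also commutes with $B$, its diagonal entries are equal and commute with $\mathbf i$ and $\mathbf j$, so it is a real scalar. Since $M_g(\CC)=M_d(\HH)\oplus iM_d(\HH)$, the pair generates $M_g(\CC)$.

Set $\Up_u=A^{1/2}$ and $\Up_d=B^{1/2}$. For leptons take $r=g$, any real $N$, $H_e=\mathrm{diag}(1,\dots,g)$, and $H_\nu$ equal to the identity plus the matrix with all entries $1$, with $\Up_x=H_x^{1/2}$. Conditions (i) and (ii) hold. So does (iii), since $H_e$ has simple spectrum while the eigenvalues of $H_d$ come in pairs. A CP operator exists, and by uniqueness every CP operator has square $-1$ on the quarks.

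The threshold $8$ for a pair of Hermitian matrices is due to Garcia and Tener \cite{GT12}, who studied when $A+iB$ is unitarily equivalent to its transpose. The spin${}_c$ condition is what makes it apply in the presence of $N$.

\begin{result}\label{r4}
Let $\Dt$ satisfy the spin${}_c$ condition and (\ref{charge}). A CP operator exists if and only if (\ref{traces}) holds, and it is unique up to a phase in each sector. If $g$ is odd or $g\leq6$, it is a real structure, so that CP is violated if and only if there is no real structure. For every even $g\geq8$ there are spin${}_c$ geometries that conserve CP and have no real structure.
\end{result}

For $g=3$ the criterion becomes simple. The determinant (\ref{jarl}) vanishes exactly when $B$ can be made real by rephasing the eigenbasis of $A$. Hence a real structure exists if and only if
$$\det[H_u,H_d]=\det[H_\nu,H_e]=0$$
and, in bases where $\Up_\nu$ and $\Up_e$ are real, $N$ is real up to an overall phase. Besides the two phases seen in \cite{BS20}, reality thus detects five further phases for $r=3$ and two for $r=2$.

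The spin${}_c$ assumption cannot be dropped from Result~\ref{r4}. Let $g=r=4$ and take real quark couplings. Put $\Up_\nu=y_\nu\otimes1_2$ and $\Up_e=y_e\otimes1_2$, where $y_\nu,y_e$ are real positive definite $2\times2$ matrices without a common eigenvector. Let
$$N=\sum_{m=1}^3 s_m\otimes n_m,\qquad n_m=i\sigma^m\epsilon,$$
where the $s_m$ form a basis of the real symmetric $2\times2$ matrices. On the leptonic flavor spaces a CP operator must be $(1\otimes V)\circ cc$, with $V\bar n_mV^T=n_m$ for all $m$. One solution is $V=\epsilon$. Any other is $V'\epsilon$, where $V'nV'^T=n$ for all symmetric $n$, since the $n_m$ span these matrices. Taking $n=vv^T$ gives $V'=\pm1$. So CP is conserved, but always with $J^2=-1$ on the leptons. Without the spin${}_c$ condition, Majorana masses separate CP from reality already for four generations.

\subsection{Gauge and Higgs fields}

The classification is stable under the fluctuations of \cite{BSZ21}. These replace $\partial_\mu$ by $\partial_\mu+\pi_L(A_\mu)+\pi_R(A'_\mu)$, with antihermitian $A_\mu,A'_\mu\in\Aa$. They also replace $M_{s\alpha}$ by $M_{s\alpha}(\Phi(x)\otimes1)$, where $\Phi$ is the quaternion-valued Higgs field.

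The gauge potentials do not change $dx^\mu$. They add to $da$ only terms built from $i$, the Pauli matrices, $\Gamma$ and $\pi_L([A_\mu,a])$, all of which already lie in $Cl$. The fluctuated matrix $Y(x)$ belongs to $\Cc$. Where $\Phi(x)\neq0$ the quaternion $\Phi(x)$ is invertible, so $Y(x)$ and $\pi_L(\Aa_F)$ generate all of $\Cc$. If $\Phi$ is nonzero on a dense set, continuity shows that the commutant is the same as before. Result~\ref{r1} therefore holds in all such backgrounds.

\section{Conclusions}

The seesaw mechanism does not require fermion doubling in the spin${}_c$ geometry of the Standard Model. Once the Dirac operator is allowed to be real-linear, the single condition (\ref{spinc}) removes all color-breaking terms and all antilinear terms except the Majorana mass of the right-handed neutrinos. The operators that satisfy it are described exactly by (i)--(iii). They correspond to those Hodge geometries of the doubled model in which no right-handed fermion decouples.

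For three generations the condition allows at most three right-handed neutrinos, and oscillations require at least two. With two, it holds automatically and one neutrino is massless. With three, all neutrinos are massive and their Yukawa couplings must mix the lepton flavors. In both cases CP violation, including the Majorana phases, is the same as the absence of a real structure.

These results concern the algebraic structure and tree-level masses. The conservation of electric charge (\ref{charge}) is an additional assumption, as it is in \cite{CCM07,BS20}. The Majorana term produces no one-forms and hence no new scalar field. Its contribution to the spectral action of \cite{BSZ21} remains to be computed.

\end{document}
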